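\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}

\begin{document}
\title{Existence of the relativistic Chapman-Enskog solution for arbitrary cross sections and the causal fluid theories it generates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order Chapman-Enskog equation for a relativistic gas of massive particles is studied with no lower bound and no angular cutoff on the cross section. It is shown that, unless the cross section vanishes almost everywhere, orthogonality of the source term to the collision invariants is sufficient as well as necessary for the existence of a solution. The proof rests on a coercivity estimate with a sharp exponential weight, and it covers collision operators without a spectral gap. The resulting fluid equations are then examined in general frames. The traditional procedure is acausal in all of them. For the projection method we find necessary and sufficient conditions for stability and causality in every nondegenerate frame. We also give explicit frames which satisfy these conditions at every temperature and for every nonzero cross section with finite collision brackets, without adding multiples of the Euler equations to the fluxes. If the transport coefficients are smooth in the temperature, the nonlinear equations in these frames are strongly hyperbolic and locally well posed.
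\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Since the work of Hilbert, Chapman and Enskog, the equations of a viscous gas have been derived by expanding the Boltzmann equation around local equilibrium \cite{CC}. The relativistic Chapman-Enskog (CE) expansion was developed by Israel \cite{Israel} and by de Groot and collaborators \cite{deGroot}, but the classical first-order theories associated with it are acausal and unstable \cite{HL}. Bemfica, Disconzi and Noronha \cite{BDN18,BDN22} and Kovtun \cite{Kovtun} later found that both defects can be avoided with more general frames and constitutive equations.

Garc\'ia-Perciante, M\'endez and Sarbach \cite{GMS} compared two ways of carrying out the relativistic expansion. The traditional procedure eliminates time derivatives by means of the Euler equations. The projection method, which follows Saint-Raymond \cite{SR}, projects the source term orthogonally to the collision invariants. Working in the Eckart frame, they showed that the two sets of constitutive equations agree to first order and contain the same three invariant transport coefficients. Two problems were left open. First, the orthogonality enforced by both methods was only shown to be necessary for a solution to exist. Second, it was not decided whether the projection method gives a hyperbolic, causal and stable theory, in the Eckart frame or in another one.

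Partial answers are available. Existence follows from spectral gap or coercivity estimates, which are known under structural hypotheses on the cross section, typically power-law lower bounds \cite{DEJ,Strain,JS,GGS} (see \cite{Mouhot} for the Newtonian case). Regarding the second problem, a sound theory was constructed in the trace-fixed particle frame \cite{SGS} and derived from the projection method in Ref.~\cite{GGS}, and general frames were derived in Ref.~\cite{GMS2}. These works add multiples of the Euler equations to the fluxes. This ``representation freedom'' is regarded there as the ingredient that makes a sound theory possible, and the required inequalities were verified for hard spheres and disks. Other kinetic derivations use the Hilbert expansion or a modified CE scheme \cite{HK,RDN}. Phenomenological frames for broad classes of charged fluids are also known \cite{SA,Armas}, most recently for arbitrary equations of state \cite{Armas}. They contain derivatives of the density or of the chemical potential, which the projection method does not produce.

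In this article we solve the first problem with no hypothesis on the cross section other than that it is not zero. We then show that the projection method, with no representation freedom at all, gives a stable and causal theory in suitable frames, and we characterize these frames. Since the traditional procedure fails in every frame, the two methods differ as initial value problems, although they agree to first order.

We work in Minkowski spacetime with signature $(-,+,+,+)$, and set the speed of light, Boltzmann's constant and the particle mass to one. The mass shell $\mathbb H$ carries the volume element $d^*p=d^3p/p^0$. The J\"uttner distribution $f^{(0)}$ with density $n$, temperature $T$ and velocity $u^a$ is proportional to $ne^{-E/T}$, where $E=-u_ap^a$. For $f=f^{(0)}(1+\phi)$, both methods lead to an equation
\begin{equation}
C(\phi)=G, \label{CE}
\end{equation}
where $C$ is the linearized collision operator and $G$ is a polynomial in $p^a$. We write $\langle\phi,\psi\rangle=\int\phi\psi f^{(0)}d^*p$ and $\cK=\mathrm{span}\{1,p^a\}$. With $\varepsilon$ the energy per particle, $h=\varepsilon+T$, $c_v=d\varepsilon/dT$ and $c_p=c_v+1$, we define
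\begin{equation}
w=\frac{c_pT}{c_vh},\qquad \delta=\frac1{c_v}-\frac13,\qquad \mu=\frac{h}{c_pT}-1 .
\end{equation}
Here $w$ is the squared speed of sound. These quantities satisfy (see the appendix)
\begin{equation}
0<w<\frac13,\qquad \delta>0,\qquad \mu>0,\qquad \frac1{c_v}=w(1+\mu),\qquad \frac\varepsilon T=\mu+\frac1w . \label{thermo}
\end{equation}

The article proceeds as follows. Section~\ref{S2} proves the existence of the solution of Eq.~(\ref{CE}). Section~\ref{S3} gives the constitutive equations of both methods in an arbitrary frame. Section~\ref{S4} treats stability, causality and the nonlinear Cauchy problem, and Section~\ref{S5} discusses the results and their limits.

\section{Existence of the first-order solution}
\label{S2}

For a collision $p_1+p_2\to p_3+p_4$, let $\Delta\phi=\phi(p_1)+\phi(p_2)-\phi(p_3)-\phi(p_4)$. The bilinear form $-\langle C(\phi),\psi\rangle$ is \cite{deGroot}
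\begin{equation}
\cB(\phi,\psi)=\frac14\int f^{(0)}(p_1)f^{(0)}(p_2)\,\Delta\phi\,\Delta\psi\,\mathcal F\sigma\,d\Omega\,d^*p_1d^*p_2 , \label{B}
\end{equation}
where $\mathcal F$ is the invariant flux and $\sigma\geq0$ is the differential cross section, assumed only to be measurable. Let $\cD$ be the space of $\phi\in L^2_{\rm loc}(\mathbb H)$ with $\cB(\phi,\phi)<\infty$, that is, with finite entropy production. A solution of Eq.~(\ref{CE}) is a function $\phi\in\cD$ such that
\begin{equation}
\cB(\phi,\psi)=-\langle G,\psi\rangle\qquad\text{for all }\psi\in\cD. \label{weak}
\end{equation}
We shall show that $\cB$ controls, modulo $\cK$, the norm
\begin{equation}
\|\phi\|_\alpha^2=\int|\phi|^2e^{-\alpha E/T}d^*p
\end{equation}
for some $\alpha<2$. This is weaker than a spectral gap, which corresponds to $\alpha=1$, but it is enough for Eq.~(\ref{weak}). Below, $K$ denotes constants independent of $\phi$.

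The mass shell is hyperbolic three-space, and $d^*p$ is its volume element. In the center of momentum frame a collision has momenta
\begin{equation}
q_{1,2}=(\cosh r,\pm\sinh r\,\vec e\,),\qquad q_{3,4}=(\cosh r,\pm\sinh r\,\vec e\,'),
\end{equation}
where $\vec e$ and $\vec e\,'$ are fixed unit vectors at an angle $\Theta$. A general collision is $p_j=\Lambda q_j$, with $\Lambda$ in the proper orthochronous Lorentz group. This group is unimodular, so its Haar measure $d\Lambda$ can be normalized such that $\Lambda\mapsto\Lambda q$ carries it to $d^*p$ for every $q\in\mathbb H$. Since $\mathcal F=\sinh2r$, polar coordinates around $p_1$ give
\begin{equation}
\cB(\phi,\phi)=\int I_{r,\Theta}(\phi)\,d\mathsf m(r,\Theta),\qquad
I_{r,\Theta}(\phi)=\int e^{-(E_1+E_2)/T}|\Delta\phi|^2d\Lambda , \label{disint}
\end{equation}
where $d\mathsf m$ is a positive multiple of $\sigma\sinh^3(2r)\sin\Theta\,dr\,d\Theta$. The idea is that one value of $(r,\Theta)$ already suffices. In the next two subsections we fix $r>0$, $0<\Theta<\pi$ and $\alpha>1+e^{-2r}$, and write $I=I_{r,\Theta}$.

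\subsection{An estimate for one type of collision}

We first control high energies, using the collisions in which particle 1 is much more energetic than the other three. Write $\Lambda^{-1}u=E_1(q_1+t\hat v)$, where $t=(1-E_1^{-2})^{1/2}$ and $\hat v$ is a unit vector orthogonal to $q_1$. For fixed $p_1$, the vector $\hat v$ is uniformly distributed over a sphere. The ratios $E_j/E_1=-(q_1+t\hat v)\cdot q_j$ are continuous in $(t,\hat v)$. At $t=1$ and $q_1+\hat v=e^{-r}(1,-\vec e\,)$ they equal
\begin{equation}
\frac{E_2}{E_1}=e^{-2r},\qquad \frac{E_{3,4}}{E_1}=e^{-r}(\cosh r\pm\sinh r\cos\Theta)<1 .
\end{equation}
Hence there are a spherical cap $\Sigma$ of relative area $\omega_0>0$ and constants $c>0$, $R_0$ such that
\begin{equation}
E_1+E_2\leq\alpha E_1,\qquad E_j\leq(1-c)E_1\quad(j=2,3,4) \label{good}
\end{equation}
whenever $\hat v\in\Sigma$ and $E_1\geq R_0$.

For $\phi\in L^2_{\rm loc}$ put $J(R)=\int_{E\leq R}|\phi|^2e^{-\alpha E/T}d^*p$. Multiply the inequality
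\[
|\phi(p_1)|^2\leq4|\Delta\phi|^2+4\sum_{j=2}^4|\phi(p_j)|^2
\]
by $e^{-\alpha E_1/T}$, and integrate over those $\Lambda$ with $\hat v\in\Sigma$ and $R\leq E_1\leq R'$, where $R\geq R_0$. By Eq.~(\ref{good}),
\begin{equation}
\omega_0\,[J(R')-J(R)]\leq4I(\phi)+12\,e^{-c\alpha R/T}J(R').
\end{equation}
Fix $R$ so large that $12e^{-c\alpha R/T}\leq\omega_0/2$. Absorbing the last term and letting $R'\to\infty$ gives
\begin{equation}
\|\phi\|^2_\alpha\leq\frac8{\omega_0}I(\phi)+2J(R). \label{tail}
\end{equation}

For low energies we adapt the classical splitting of the collision operator into a multiplication and a compact part. Averaging $\Delta\phi$ over all $\Lambda$ with $\Lambda q_1=p$ yields
\begin{equation}
\phi=\mathcal A\phi+g,\qquad \mathcal A=M_{\rho_3}+M_{\rho_4}-M_{\rho_2}.
\end{equation}
Here $g(p)$ is the average of $\Delta\phi$, $M_\rho$ is the mean over the geodesic sphere of radius $\rho$, and $\rho_j>0$ is the distance from $q_1$ to $q_j$. Since $E_2\leq e^{2r}E_1$, the Cauchy-Schwarz inequality gives $\int_{E\leq R}|g|^2d^*p\leq KI(\phi)$. Together with Eq.~(\ref{tail}), this proves
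\begin{equation}
\|\phi\|^2_\alpha\leq K\left[I(\phi)+\int_{E\leq R}|\mathcal A\phi|^2d^*p\right]. \label{Fredholm}
\end{equation}

On the spectral subspace where minus the Laplacian of $\mathbb H$ equals $1+x^2$, the operator $M_\rho$ is multiplication by $\sin(\rho x)/(x\sinh\rho)$ \cite{Helgason}. It therefore maps $L^2(\mathbb H)$ boundedly into $H^1(\mathbb H)$. Moreover, the values of $\mathcal A\phi$ in the ball $E\leq R$ depend only on $\phi$ in a larger ball. By Rellich's theorem, every sequence bounded in $\|\cdot\|_\alpha$ has a subsequence along which $\mathcal A\phi$ converges in $L^2(\{E\leq R\})$.

\subsection{The invariants of one type of collision}

Let $\cK'$ be the space of complex $\phi\in L^2_{\rm loc}$ with $I(\phi)=0$. We show that it contains only the usual collision invariants. By Eq.~(\ref{Fredholm}) and the compactness just established, $\|\cdot\|_\alpha$ is finite on $\cK'$ and its unit ball is compact. Thus $\cK'$ is finite dimensional. It is also Lorentz invariant, so by Weyl's theorem it is a direct sum of irreducible representations.

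Fix a future-directed null vector $k$. The boosts along $k$ and the null rotations fixing $k$ generate a connected solvable group which acts transitively on $\mathbb H$. By Lie's theorem, each irreducible summand contains a common eigenfunction of this group. The null rotations form the commutator subgroup and hence fix this function. By transitivity, it is a multiple of $(-k\cdot p)^\varsigma$ for some $\varsigma\in\mathbb C$.

For this function, the condition $\Delta\phi=0$ for all $\Lambda$ reads $\Phi(\vec\omega\cdot\vec e\,)=\Phi(\vec\omega\cdot\vec e\,')$ for all unit vectors $\vec\omega$, where
\begin{equation}
\Phi(x)=(\cosh r+x\sinh r)^\varsigma+(\cosh r-x\sinh r)^\varsigma .
\end{equation}
As $\vec\omega$ runs over the directions orthogonal to $\vec e$, the product $\vec\omega\cdot\vec e\,'$ covers $[-\sin\Theta,\sin\Theta]$. Thus $\Phi$ is constant near zero, and
\begin{equation}
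0=\Phi''(0)=2\varsigma(\varsigma-1)\cosh^{\varsigma-2}r\,\sinh^2r .
\end{equation}
It follows that $\varsigma=0$ or $\varsigma=1$. Each summand therefore consists either of the constants or of the linear functions, and the real elements of $\cK'$ are exactly those of $\cK$.

\subsection{Arbitrary cross sections}

Suppose that $\sigma$ is not zero almost everywhere. Let $r_*\in(0,\infty]$ be the essential supremum of $r$ on the set where $\sigma>0$, and put $\alpha_*=1+e^{-2r_*}<2$. Fix $\alpha>\alpha_*$. The set of $(r,\Theta)$ with $1+e^{-2r}<\alpha$ and $0<\Theta<\pi$ has positive $\mathsf m$-measure. By Eqs.~(\ref{disint}) and (\ref{tail}), every $\phi\in\cD$ then has $\|\phi\|_\alpha<\infty$. We claim that
\begin{equation}
\min_{\psi\in\cK}\|\phi-\psi\|_\alpha^2\leq K\,\cB(\phi,\phi)\qquad\text{for all }\phi\in\cD. \label{coercive}
\end{equation}

If this fails, there are $\phi_i\in\cD$ with $\|\phi_i\|_\alpha=1$, orthogonal to $\cK$ for this norm, such that $\cB(\phi_i,\phi_i)\to0$. Along a subsequence, $I_{r,\Theta}(\phi_i)\to0$ for $\mathsf m$-almost every $(r,\Theta)$. Choose one such pair in the set above, and a further subsequence along which $\mathcal A\phi_i$ converges on $E\leq R$. Equation~(\ref{Fredholm}), applied to $\phi_i-\phi_j$, shows that $\phi_i$ converges in $\|\cdot\|_\alpha$. The limit has norm one and is orthogonal to $\cK$. By Fatou's lemma it also satisfies $I_{r,\Theta}=0$, so it belongs to $\cK$. This contradiction proves Eq.~(\ref{coercive}).

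Equation~(\ref{coercive}) and Fatou's lemma imply that $\cD/\cK$ is a Hilbert space with scalar product $\cB$. Now take $\alpha_*<\alpha<2$. For polynomially bounded $G$,
\begin{equation}
\int|G\psi|\,e^{-E/T}d^*p\leq\|\psi\|_\alpha\left(\int|G|^2e^{-(2-\alpha)E/T}d^*p\right)^{1/2}\leq K\|\psi\|_\alpha . \label{dual}
\end{equation}
If $G$ is orthogonal to $\cK$, then $\langle G,\cdot\rangle$ is a bounded functional on $\cD/\cK$, and the Riesz theorem solves Eq.~(\ref{weak}). Conversely, taking $\psi\in\cK$ in Eq.~(\ref{weak}) shows that orthogonality is necessary. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $T>0$, and let $\sigma\geq0$ be measurable and not zero almost everywhere. Then Eq.~(\ref{coercive}) holds for every $\alpha>1+e^{-2r_*}$. For a polynomially bounded source $G$, Eq.~(\ref{CE}) has a solution if and only if $G$ is orthogonal to $\cK$. The solution is unique up to an element of $\cK$, and all moments of $f^{(0)}\phi$ converge absolutely.}\medskip

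The threshold $\alpha_*$ cannot be lowered in general. Let $\sigma$ be bounded and $r_*<\infty$. In each collision $E_1+E_2=E_3+E_4\geq\alpha_*E_j$ for all $j$, so $\cB(\phi,\phi)\leq K\|\phi\|^2_{\alpha_*}$. Functions supported at ever higher energies then violate Eq.~(\ref{coercive}) for every $\alpha<\alpha_*$. In particular, such an operator has no spectral gap, and the Fredholm alternative in $L^2(f^{(0)}d^*p)$ is not available for it.

\section{Constitutive equations in an arbitrary frame}
\label{S3}

From now on we assume that $\sigma$ is not zero almost everywhere and that the lowest collision brackets are finite:
\begin{equation}
p^ap^b\in\cD\qquad\text{for all }a,b. \label{H}
\end{equation}
This is used only to make the transport coefficients strictly positive. The components of $\Delta(p^ap^b)$ are bounded by $K(E_1+E_2)^2\sin\Theta$. Hence Eq.~(\ref{H}) holds, for instance, if $\int\sigma\sin^2\Theta\,d\Omega$ is bounded by a power of $\cosh r$, with no angular cutoff.

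Let $h^{ab}$ be the projector orthogonal to $u^a$, let $p_\perp^a=h^{ab}p_b$, and let a dot and ${\rm D}^a$ denote derivatives along and orthogonal to $u^a$. With $\theta$ the expansion and $\sigma^{ab}$ the shear, define
\begin{equation}
S=\frac{\dot T}T+\frac\theta3,\qquad V^a=\dot u^a+\frac{{\rm D}^aT}T .
\end{equation}
The source term of the projection method is \cite{GMS}
\begin{equation}
G=\frac1T\left(G_0S+G_1^aV_a+G_2^{ab}\sigma_{ab}\right), \label{source}
\end{equation}
where $G_0$ is the projection of $E^2$ orthogonal to $\cK$, $G_1^a=(E-h)p_\perp^a$, and $G_2^{ab}$ is the trace-free part of $p_\perp^ap_\perp^b$.

By Theorem 1 there are unique $X_j\in\cD$, orthogonal to $\cK$, with $C(X_j)=-G_j$. By uniqueness they transform under rotations as the $G_j$ do. Define
\begin{equation}
\zeta=\frac{\delta^2}T\langle G_0,X_0\rangle,\qquad
\kappa=\frac1{3T}\langle G_1^a,X_{1a}\rangle,\qquad
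\eta=\frac1{10T}\langle G_2^{ab},X_{2ab}\rangle . \label{coeff}
\end{equation}
These coefficients are finite. They depend only on $T$, since $\cB\propto n^2$ and $\langle\cdot,\cdot\rangle\propto n$. They are also strictly positive. Indeed, $\langle G_j,X_j\rangle=\cB(X_j,X_j)$, and this cannot vanish because Eq.~(\ref{H}) allows the test function $G_j$, which gives $\cB(X_j,G_j)=\langle G_j,G_j\rangle>0$. We abbreviate $\hat\zeta=\zeta/\delta$ and $\hat\eta=4\eta/3$.

Write the particle flux and the stress-energy tensor of $f$ as
\begin{equation}
N^a=(n+\mathcal N)u^a+\cJ^a,\qquad
T^{ab}=(n\varepsilon+\mathcal E)u^au^b+(nT+\mathcal P)h^{ab}+2u^{(a}Q^{b)}+\tau^{ab}.
\end{equation}
The combination $\mathcal P-\mathcal E/c_v-(T-\varepsilon/c_v)\mathcal N$ is the scalar product of $\phi$ with $-\delta E^2$ plus an element of $\cK$. It vanishes for $\phi\in\cK$, because such a $\phi$ only changes the equilibrium parameters. Hence it equals $-\delta\langle G_0,\phi\rangle$. Similarly $Q^a-h\cJ^a=\langle G_1^a,\phi\rangle$ and $\tau^{ab}=\langle G_2^{ab},\phi\rangle$. By isotropy, every solution of Eq.~(\ref{CE}) with source (\ref{source}) satisfies
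\begin{equation}
\mathcal P-\frac{\mathcal E}{c_v}-\Big(T-\frac\varepsilon{c_v}\Big)\mathcal N=\hat\zeta S,\qquad
Q^a-h\cJ^a=-\kappa V^a,\qquad \tau^{ab}=-2\eta\sigma^{ab}. \label{inv}
\end{equation}
Thus $\zeta$, $\kappa$ and $\eta$ are the invariant coefficients of Ref.~\cite{GMS}.

A frame is a set of five linear, isotropic compatibility conditions on $\phi$, depending only on $T$, which fix its component in $\cK$. The fluid equations are
\begin{equation}
\partial_aN^a=0,\qquad \partial_aT^{ab}=qF^{ba}N_a, \label{balance}
\end{equation}
where $q$ is the particle charge and $F^{ab}$ is an external electromagnetic field.

\subsection{The traditional procedure}

In this method the Euler equations are substituted into Eq.~(\ref{source}) \cite{GMS}. This replaces $S$ by $-\delta\theta$, and $V^a$ by a combination of ${\rm D}^an$, ${\rm D}^aT$ and $F^{ab}u_b$. Theorem 1 applies to this source as well.

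Consider a transverse velocity perturbation $\propto e^{st+ikx}$ of an equilibrium at rest, with $F^{ab}=0$. Both replacements vanish for it, so in every frame only the shear stress contributes, and
\begin{equation}
nh\,s+\eta k^2=0. \label{diffusion}
\end{equation}
This is the dispersion relation of the heat equation, which is acausal. For an observer moving with speed $v_0\neq0$ it has a homogeneous mode with growth rate $nh\sqrt{1-v_0^2}/(\eta v_0^2)$. This is the instability found in Ref.~\cite{HL}, and no choice of frame removes it.

\subsection{The projection method}

By linearity and isotropy, the component of $\phi$ in $\cK$ has the form $(a_1+a_2E)S+a_3p_aV^a$. Hence
\[
\mathcal N=\nu S,\qquad \mathcal E=\chi S,\qquad Q^a=\lambda V^a,
\]
where $\nu$, $\chi$ and $\lambda$ depend only on $T$, and Eq.~(\ref{inv}) determines the other fluxes. Since $N^a$ and $T^{ab}$ are affine in $n$, renaming $n+\nu S$ as $n$ and $\chi-\varepsilon\nu$ as $\chi$ removes $\nu$ exactly. The constitutive equations of the projection method are therefore
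\begin{align}
N^a&=nu^a+\gamma V^a, \label{N}\\
T^{ab}&=(n\varepsilon+\chi S)u^au^b+(nT+\varpi S)h^{ab}+2\lambda u^{(a}V^{b)}-2\eta\sigma^{ab}, \label{T}
\end{align}
with $\gamma=(\lambda+\kappa)/h$ and $\varpi=\chi/c_v+\hat\zeta$. This is the family of Ref.~\cite{GMS2} with all representation parameters set to zero. The forces $S$, $V^a$ and $\sigma^{ab}$ are those of the conformal theory of Ref.~\cite{BDN18}, although the gas is not conformal.

Every pair $(\lambda,\chi)$ is realized by the compatibility conditions
\begin{equation}
\mathcal N=0,\qquad \varpi\,\mathcal E=\chi\,\mathcal P,\qquad \gamma\,Q^a=\lambda\,\cJ^a . \label{matching}
\end{equation}
To see this, take first $\phi\in\cK$, for which the left-hand sides of Eq.~(\ref{inv}) vanish. Then Eq.~(\ref{matching}) gives $\hat\zeta\mathcal E=0$ and $\kappa\cJ^a=0$, so $\phi=0$. The five conditions thus fix the component in $\cK$ uniquely. Combined with Eq.~(\ref{inv}), they give $\mathcal E=\chi S$ and $\cJ^a=\gamma V^a$, as required.

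The Eckart frame has $(\lambda,\chi)=(-\kappa,0)$ and the Landau frame has $(\lambda,\chi)=(0,0)$. We call a frame nondegenerate if $\lambda\chi\neq0$.

\section{Stability, causality and hyperbolicity}
\label{S4}

\subsection{Linear perturbations}

We linearize Eqs.~(\ref{balance}), (\ref{N}) and (\ref{T}) around an equilibrium at rest with $F^{ab}=0$. Perturbations are proportional to $e^{st+ikx}$, and $s$ and $k$ are measured in units of $nh$. The equilibrium is called stable if ${\rm Re}\,s<0$ for all real $k\neq0$. The theory is called causal if its characteristic speeds are real and at most one. Put
\begin{equation}
\xi=\frac{h\chi}{c_vT},\qquad \lambda_1=w(\lambda-\mu\kappa),\qquad
\lambda_2=\frac1{c_v}\Big(\lambda-\frac{\varepsilon\kappa}T\Big),\qquad \Gamma=\zeta+\hat\eta+w\mu^2\kappa .
\end{equation}

Each of the two transverse modes obeys
\begin{equation}
\lambda s^2+s+\eta k^2=0. \label{transverse}
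\end{equation}
In the longitudinal sector, let $\hat n$ and $\hat T$ be the relative perturbations of $n$ and $T$, and let $v$ be the velocity perturbation. Then $S=s\hat T+ikv/3$ and $V=sv+ik\hat T$. The particle equation, the energy equation minus $\varepsilon$ times the particle equation, and the momentum equation are
\begin{align}
s\hat n+ik[v+(\lambda+\kappa)V]&=0,\\
s(\hat T+\xi S)+ik(v/c_v+\lambda_2V)&=0, \label{L2}\\
s(v+\lambda V)+ik\Big[\frac Th(\hat n+\hat T+\xi S)+\hat\zeta S\Big]+\hat\eta k^2v&=0 .
\end{align}
Multiplying the third equation by $s$ and using the first two gives
\begin{equation}
(s^2+wk^2+\hat\eta sk^2)v+(\lambda s^2+\lambda_1k^2)V+ik\hat\zeta sS=0. \label{L3}
\end{equation}
The determinant of the longitudinal system equals that of Eqs.~(\ref{L2}) and (\ref{L3}) in the unknowns $(\hat T,v)$, which is
\begin{align}
P={}&(\lambda s^2+\lambda_1k^2)\Big[s^2+\frac{k^2}{c_v}+\xi s\Big(s^2+\frac{k^2}3\Big)\Big]
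+\hat\zeta sk^2\Big[\delta s+\lambda_2\Big(s^2+\frac{k^2}3\Big)\Big]\nonumber\\
&+(\xi s^2+s-\lambda_2k^2)(s^2+wk^2+\hat\eta sk^2).
\end{align}
Set $y=-s^2/k^2$ and collect the terms of total degree five, four and three. With Eq.~(\ref{thermo}), one obtains
\begin{equation}
P=sk^4A(y)+k^4B(y)+sk^2(w-y), \label{P}
\end{equation}
where
\begin{align}
A(y)&=\xi\Big[(\lambda_1-\lambda y)\Big(\frac13-y\Big)-\hat\eta y\Big]+\lambda_2\Big[\hat\zeta\Big(\frac13-y\Big)-\hat\eta\Big], \label{A}\\
B(y)&=(y-w)\big[(\lambda+\xi)y-(1+\mu)\kappa\big]-\Gamma y . \label{Bq}
\end{align}

Assume that the frame is nondegenerate. At $k=0$ one has $P=s^3(1+\lambda s)(1+\xi s)$, so stability requires $\lambda>0$ and $\xi>0$. We assume these inequalities, which make the transverse modes stable. Since $B(0)=\kappa/c_v>0$ and $B(w)=-\Gamma w<0$, the roots of $B$ satisfy $0<b_1<w<b_2$.

We now use the Hermite-Biehler theorem \cite{Gantmacher}. For real quadratics $P_e$ and $P_o$ with positive leading coefficients, it states that all roots of $P_e(s^2)+sP_o(s^2)$ have negative real part if and only if the zeros of $P_e$ and $P_o$ are negative, simple and strictly interlacing, with the zero closest to the origin belonging to $P_e$. By Eq.~(\ref{P}), this holds at a given $k\neq0$ if and only if
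\begin{equation}
k^2A(b_1)+(w-b_1)>0>k^2A(b_2)-(b_2-w).
\end{equation}
Because $b_1<w<b_2$, these inequalities hold for all $k\neq0$ exactly when $A(b_1)\geq0\geq A(b_2)$. In that case $A$ has real roots $y_1,y_2$, with $b_1\leq y_1\leq b_2\leq y_2$.

The determinant of the full system has degree nine, and its principal part is
\begin{equation}
(\lambda s^2+\eta k^2)^2\,sk^4A(-s^2/k^2). \label{principal}
\end{equation}
The squared characteristic speeds are therefore $0$, $\eta/\lambda$, $y_1$ and $y_2$.

If these are at most one, stability extends to moving observers. This is an instance of a general principle \cite{BDN22,Gavassino}, and the argument is short. Fix a real wave vector $\vec k'\neq0$ for the moving observer. The coefficient of $s'^{\,9}$ in the determinant is the principal part evaluated on a timelike covector, and it does not vanish. The roots $s'$ thus depend continuously on the velocity of the observer. A purely imaginary root would be a nonconstant undamped plane wave in the rest frame, and there is none. So the roots remain in the left half-plane. By continuity, ${\rm Re}\,s'\leq0$ also at $\vec k'=0$. In summary:

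\medskip\noindent{\bf Theorem 2.} {\it In a nondegenerate frame, the theory (\ref{N}), (\ref{T}) has a stable equilibrium if and only if
\begin{equation}
\lambda>0,\qquad \chi>0,\qquad A(b_1)\geq0\geq A(b_2),
\end{equation}
where $b_1<b_2$ are the roots of $B$. A stable theory is causal if and only if $\eta\leq\lambda$ and the larger root of $A$ is at most one. In that case it is stable for every inertial observer.}\medskip

The degenerate frames can be dealt with almost completely. By Eq.~(\ref{transverse}), $\lambda<0$ is unstable and $\lambda=0$ leads back to Eq.~(\ref{diffusion}). If $\lambda>0$, $\chi=0$ and $\lambda_2\neq0$, then $P$ has a root $s\sim-\hat\zeta\lambda_2k^2/\lambda$ for large $k$, so the system is not hyperbolic. There remains the single frame $\chi=0$, $\lambda=\varepsilon\kappa/T$, in which the order of the system drops. We do not consider it here.

\subsection{Explicit frames}

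We now show that the conditions of Theorem 2 can always be met. Choose first $\lambda$ and then $\xi$ such that
\begin{equation}
\lambda\geq\frac{4\varepsilon\kappa}T+\frac{12\eta}w,\qquad
\xi\geq\Big(2+\frac{\hat\zeta}\eta\Big)\frac\lambda{wc_v}+\frac\Gamma{1/3-w}. \label{frames}
\end{equation}
By Eq.~(\ref{thermo}), the first inequality implies
\begin{equation}
\lambda>4(\mu+3)\kappa,\qquad \hat\eta<\frac{w\lambda}9<\frac\lambda{27},\qquad
\frac{3w\lambda}4<\lambda_1<w\lambda,\qquad 0<\lambda_2<\frac\lambda{c_v}.
\end{equation}
The second one implies $c_v\xi>6\lambda$, $c_vw\xi\eta>\hat\zeta\lambda$ and $c_v\xi>108(2\eta+\hat\zeta)$. Substituting into Eq.~(\ref{A}), we find
\begin{align}
A(w/2)&>\xi w\lambda\Big(\frac1{24}-\frac1{54}\Big)-\frac{w\lambda^2}{9c_v}>0,&
A(w)&<-\xi w\hat\eta+\frac{\lambda\hat\zeta}{3c_v}<0,\nonumber\\
A(1/3)&=-\hat\eta\Big(\frac\xi3+\lambda_2\Big)<0,&
A(1)&>\lambda\Big(\frac{11\xi}{27}-\frac{\hat\zeta+\hat\eta}{c_v}\Big)>0 .
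\end{align}
Next, $w\xi/2>\lambda/c_v>4\kappa/(wc_v)=4(1+\mu)\kappa$, so Eq.~(\ref{Bq}) gives $B(w/2)<0$. Finally,
\begin{equation}
3B(1/3)=\Big(\frac13-w\Big)\big[\lambda+\xi-3(1+\mu)\kappa\big]-\Gamma>0 .
\end{equation}
Together with $B(0)>0>B(w)$, these signs locate all the roots:
\begin{equation}
0<b_1<\frac w2<y_1<w<b_2<\frac13<y_2<1,\qquad 0<\frac\eta\lambda<\frac w{12}. \label{order}
\end{equation}
Combining this with Theorems 1 and 2 gives the following.

\medskip\noindent{\bf Theorem 3.} {\it Let $T>0$, and let $\sigma$ be any cross section which is not zero almost everywhere and satisfies Eq.~(\ref{H}). Impose the compatibility conditions (\ref{matching}), with $\lambda$ and $\chi=c_vT\xi/h$ obeying Eq.~(\ref{frames}). Then the projection method gives a causal theory whose equilibrium is stable for every inertial observer. Its three nonzero characteristic speeds are distinct and smaller than one.}

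\subsection{The nonlinear Cauchy problem}

Assume now that $\eta$, $\zeta$ and $\kappa$ are smooth on an open interval of temperatures, and choose smooth $\lambda$ and $\chi$ satisfying Eq.~(\ref{frames}), for example with equality. Let $\beta^a=u^a/T$. The forces $S$, $V^a$ and $\sigma^{ab}$ are linear in $W_c^a=\partial_c\beta^a$, with coefficients that depend only on $\beta$. Hence Eq.~(\ref{balance}) is of first order in $n$ and of second order in $\beta$.

As in Refs.~\cite{BDN22,SGS}, we pass to a first-order system by transporting the auxiliary variables along the flow. The 21 unknowns are $U=(n,\beta^a,W_c^a)$. The equations are the five balance laws, with $\partial\beta$ replaced by $W$, together with
\begin{equation}
u^c\partial_c\beta^a=u^cW_c^a,\qquad u^c(\partial_cW_d^a-\partial_dW_c^a)=0. \label{reduction}
\end{equation}
In the second equation we keep $d=1,2,3$. The component $d=0$ follows, since the contraction with $u^d$ vanishes identically.

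Both $N^a$ and $T^{ab}$ are affine in $(n,W)$, with coefficients that depend only on $\beta$. The principal symbol therefore depends only on $\beta$, and it coincides with the symbol at the equilibrium with the same $\beta$, however large the gradients are.

For a covector $k_a$, put $\omega=u^ak_a$ and $k_\perp^2=h^{ab}k_ak_b$, and let primes denote amplitudes. If $\omega\neq0$, write $W'^a_d=k_dX^a+Z_d^a$ with $u^dZ_d^a=0$. This change of variables has determinant proportional to $\omega^4$. The symbols of Eq.~(\ref{reduction}) become $\omega\beta'^a$ and $\omega Z_d^a$. On $(n',X^a)$, the balance laws act as the top-order part of the linearized system, whose determinant is given by Eq.~(\ref{principal}). Up to a nonzero factor, the characteristic determinant is thus
\begin{equation}
\omega^{13}\Big(\omega^2-\frac\eta\lambda k_\perp^2\Big)^2(\omega^2-y_1k_\perp^2)(\omega^2-y_2k_\perp^2). \label{char}
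\end{equation}

Consider a line of covectors with timelike direction which misses the origin. By Eq.~(\ref{order}), each quadratic factor has two simple real zeros on it, $\omega$ has one, and different factors have no common zero. It remains to check that the kernel of the symbol has full dimension at the multiple zeros.

On the cone $\lambda\omega^2=\eta k_\perp^2$, the kernel contains the two-dimensional space in which $X^a$ is orthogonal to $u$ and $k$ and $n'=\beta'=Z=0$. At $\omega=0$, the four rows for $\beta$ vanish, and the twelve rows for $W$ are multiples of the four quantities $u^cW'^a_c$. The particle and energy rows reduce to $\gamma k_aV'^a$ and $\lambda k_aV'^a$, so the five balance rows have rank at most four. The total rank is at most eight, and the kernel has dimension at least 13, as required.

The characteristic roots are therefore real, semisimple and of constant multiplicity in every timelike direction. The spectral projectors $\Pi_j$ are then smooth, and $\sum_j\Pi_j^*\Pi_j$ is a smooth symmetrizer. A quasilinear first-order system with smooth coefficients and such a symmetrizer has a unique local solution for data in $H^\ell(\mathbb R^3)$ with $\ell>5/2$ \cite{Taylor,Metivier}.

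Finally, the constraint $Y_d^a=W_d^a-\partial_d\beta^a$ propagates. Equation~(\ref{reduction}) gives $u^cY_c^a=0$ and
\begin{equation}
u^c\partial_cY_d^a=u^c\partial_dY_c^a=-(\partial_du^c)Y_c^a .
\end{equation}
If $W_i^a=\partial_i\beta^a$ initially for $i=1,2,3$, then $Y$ vanishes initially and hence for all times. The solution of the first-order system thus solves Eq.~(\ref{balance}). Conversely, every solution of Eq.~(\ref{balance}) solves the first-order system. This concludes the proof of our last result.

\medskip\noindent{\bf Theorem 4.} {\it Suppose that $\eta,\zeta,\kappa,\lambda,\chi$ are smooth and satisfy Eq.~(\ref{frames}) on an open interval of temperatures. At every state with $T$ in this interval, Eqs.~(\ref{balance}), (\ref{N}) and (\ref{T}) have a strongly hyperbolic first-order reduction whose characteristic speeds are smaller than one.

Let $\ell>5/2$ and $F^{ab}\in C^\infty(\mathbb R;H^\infty)$. Let the initial data $(n,\beta,\partial_t\beta)$ differ from a homogeneous equilibrium by an element of $H^\ell\times H^{\ell+1}\times H^\ell$. Assume that $\inf n>0$, and that $\beta$ takes values in a compact set of future-directed timelike vectors with $T$ in the interval. Then there is a unique local solution, continuous in time in these spaces.}\medskip

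On a fixed curved background the connection contributes only lower-order terms, so the statement on hyperbolicity and characteristic speeds is unchanged.

\section{Discussion}
\label{S5}

The two problems left open in Ref.~\cite{GMS} can now be answered. Regarding existence, the orthogonality condition imposed by both methods is the only obstruction. Collisions in an arbitrarily small set of energies and angles, of positive measure, already guarantee a solution and finite transport coefficients. The reason is that the entropy production controls $\phi$ with a weight that decays more slowly than $(f^{(0)})^2$, and this is enough to control its moments.

Regarding the fluid equations, the answer is negative for both sets of constitutive equations in Ref.~\cite{GMS}. The traditional procedure is acausal in every frame. The projection method has $\lambda=-\kappa<0$ whenever the particle flux is parallel to $u^a$, and it is then unstable by Eq.~(\ref{transverse}). This explains why representation parameters were needed in the trace-fixed particle frame \cite{SGS,GGS}.

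The answer becomes positive once both $\cJ^a$ and $Q^a$ are allowed to be nonzero. The projection method then needs no representation parameters, and no inequality among $\eta$, $\zeta$ and $\kappa$ has to be checked for the given interaction. Its dissipative fluxes involve neither derivatives of the density nor the electromagnetic field. The time derivatives which survive the projection, and which the traditional procedure removes, are enough to make the equations hyperbolic.

Some limits of these results should be stated. The constant in Eq.~(\ref{coercive}) comes from a compactness argument and is not explicit. The smoothness of the transport coefficients in $T$ is assumed in Theorem 4 and is not derived from the cross section; Theorems 1--3 do not use it. The particles must be massive, and the sufficient bounds (\ref{frames}) are not uniform in the ultrarelativistic limit. Finally, we have studied the first-order CE equation and the fluid theory it defines, and we make no claim about the convergence of the expansion.

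\appendix
\section{}

The inequalities in Eq.~(\ref{thermo}) are known \cite{Calvo,GGS}, and we include a short proof. Let an overbar denote the average with respect to $f^{(0)}d^3p/n$ in the rest frame, and put $\Upsilon=|\vec p\,|^2/E=E-1/E$. For a function $g$ of $\vec p$, integration by parts and differentiation in $T$ give
\begin{equation}
\overline{\Upsilon g}=T\,\overline{(3g+\vec p\cdot\partial_{\vec p}\,g)},\qquad T^2\frac{d\bar g}{dT}={\rm Cov}(E,g).
\end{equation}
It follows that $\overline\Upsilon=3T$, $\overline{|\vec p\,|^2}=3Th$, ${\rm Var}\,E=c_vT^2$ and ${\rm Cov}(E,\Upsilon)=3T^2$. Therefore
\[
c_vT^2=3T^2+{\rm Cov}(E,1/E)<3T^2,
\]
which is $\delta>0$. Since $\Upsilon^2<|\vec p\,|^2$ for $\vec p\neq0$, the Cauchy-Schwarz inequality gives
\begin{equation}
9T^4\leq c_vT^2\,{\rm Var}\,\Upsilon<c_vT^2(3Th-9T^2).
\end{equation}
This is $3c_pT<c_vh$, that is, $w<1/3$. The two identities in Eq.~(\ref{thermo}) follow from the definitions. They give $w(1+\mu)=1/c_v>1/3>w$, and hence $\mu>0$.

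\end{document}
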